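\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage[hmargin=3.5cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\U}{\mathrm U}
\newcommand{\G}{\mathrm G_2}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calV}{\mathcal V}

\title[Valuations on exceptional spheres]{The algebras of invariant valuations on exceptional spheres: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
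By a theorem of Solanes and Wannerer, the algebras of invariant valuations on $(S^6,\G)$ and $(S^7,\Spin(7))$ are isomorphic to their flat counterparts. We give a proof that treats both spheres at once and requires no computation on either of them. It rests on an elementary lifting property of Poincar\'e duality algebras with no relations of low degree. The resulting isomorphisms respect the filtration and the Euler--Verdier involution.
\end{abstract}

\maketitle

\section{Introduction}

Alesker's product \cite{Aproduct,AFIII} makes the smooth valuations on a manifold $M$ into a commutative algebra $\calV(M)$. If a group $G$ of isometries is transitive on the sphere bundle of $M$, then the invariant subalgebra $\calV(M)^G$ has finite dimension and governs the kinematic formulas of $(M,G)$; see \cite{BF,BFS}. Every such isotropic space has a flat model, namely a tangent space acted upon by the translations and the isotropy group $H$. The algebra of invariant valuations on the flat model is denoted by $\Val^H$.

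Bernig, Fu, and Solanes \cite{BFS} discovered that $\calV(M)^G$ and $\Val^H$ are isomorphic for the complex space forms. This led Solanes and Wannerer \cite{SW} to ask whether the algebra always depends on the isotropy group alone, and they settled the case of the two exceptional spheres. The purpose of this note is to give a short proof of their theorem.

\begin{Theorem}[Solanes--Wannerer]\label{thm_main}
There are isomorphisms of algebras
\[
\Val(\C^3)^{\SU(3)}\cong\calV(S^6)^{\G}
\qquad\text{and}\qquad
\Val(\R^7)^{\G}\cong\calV(S^7)^{\Spin(7)}
\]
which identify the filtrations and commute with the Euler--Verdier involution.
\end{Theorem}

The proof in \cite{SW} determines the products on the spheres explicitly. It uses moving frames to describe the invariant forms on both sphere bundles, a computation of the Rumin differential on $S^6$, the transfer principle for curvature measures, and the restriction of curvature measures from $S^7$ to $S^6$. None of this is needed below. These computations also give explicit kinematic formulas, which we do not rederive.

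Our argument runs as follows. Let $n=\dim M$. By Alesker's theory, $\Val^H$ is the associated graded algebra of $\calV(M)^G$. We therefore lift generators of $\Val^H$ to the sphere and ask whether they still satisfy their relations. The Euler--Verdier involution shows that a relation of degree $k$ can fail only by an element of filtration $k+2$. In both flat algebras the relations begin in degree $n-2$. Hence only those of degree exactly $n-2$ can fail, and only by a multiple of the volume. Poincar\'e duality shows that a change of the lifts removes any such error, so its value never has to be known.

Apart from the foundations of Alesker's theory, we use only results on the flat spaces due to Fu \cite{Fu} and Bernig \cite{Bsun,Bg2}, all of which enter the original proof as well. No result of \cite{SW} is used.

Two of the ideas come from earlier work. Solanes and Wannerer already combine the associated graded algebra with the Euler--Verdier involution to verify some of the relations, and they correct one generator by an explicitly computed term (see Remark~\ref{rem_SW}). Removing error terms by a change of generators, controlled by partial derivatives, is a standard method for proving that an Artinian Gorenstein algebra is isomorphic to its associated graded algebra; see Elias and Rossi \cite{ER} and Jelisiejew \cite{J}. What we add is Proposition~\ref{prop_lifting}, a version of this method for weighted filtrations with an involution, and the observation that it applies to both spheres.

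\section{Background}

All algebras are commutative, associative, unital, and defined over $\C$.

\subsection{The exceptional spheres}\label{sec_spheres}
The compact connected group $\G$ acts transitively on $S^6$, with isotropy representation $\SU(3)$ on $\C^3$. The compact connected group $\Spin(7)$ acts transitively on $S^7$, with isotropy representation $\G$ on $\R^7$. See \cite[Theorems 8.1 and 9.1]{SalW}. In both cases the isotropy group is transitive on the unit sphere of the tangent space. The radius of the spheres plays no role, since $\calV(M)$ depends only on the smooth structure of $M$.

\subsection{Valuations on vector spaces}
Let $V$ be a euclidean space of dimension $n$. We write $\Val(V)=\bigoplus_{k=0}^n\Val_k(V)$ for the space of continuous translation-invariant valuations on convex bodies in $V$, graded by the degree of homogeneity, and $\Val^\infty(V)$ for the graded algebra of smooth elements. A valuation $\mu$ is \emph{even} if $\mu(-K)=\mu(K)$ for all $K$.

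A finite-dimensional graded algebra $B=\bigoplus_{k=0}^nB_k$ satisfies \emph{Poincar\'e duality} if $\dim B_0=\dim B_n=1$ and every product $B_k\times B_{n-k}\to B_n$ is a perfect pairing.

\begin{Theorem}[Alesker {\cite[Theorem 0.9]{Aproduct}}]\label{thm_pd}
If a compact group $H\subset\mathrm O(V)$ is transitive on the unit sphere, then $\Val^H$ is a finite-dimensional graded subalgebra of $\Val^\infty(V)$ and satisfies Poincar\'e duality.
\end{Theorem}

We need the following facts about the two flat models.

\begin{Theorem}\label{thm_flat}\mbox{}
\begin{enumerate}[i)]
\item \textup{(Fu \cite{Fu})} $\Val^{\U(3)}\cong\C[t,s]/(f_4,f_5)$ as graded algebras, where $\deg t=1$, $\deg s=2$, and $f_j$ is homogeneous of degree $j$.
\item \textup{(Bernig \cite[Theorem 1.5]{Bsun})} Every element of $\Val^{\SU(3)}$ is even. Moreover, $\Val_k^{\SU(3)}=\Val_k^{\U(3)}$ for $k\neq3$, and $\Val_3^{\U(3)}$ has codimension two in $\Val_3^{\SU(3)}$.
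\item \textup{(Bernig \cite[Theorems 2.2 and 2.4]{Bg2})} Every element of $\Val^{\G}$ is even. As graded algebras, $\Val^{\G}\cong\C[t,u]/(t^8,\,t^2u,\,u^2+t^6)$, where $\deg t=1$, $\deg u=3$, and $u$ is suitably normalized.
\end{enumerate}
\end{Theorem}

\subsection{Valuations on manifolds}
Let $M$ be an oriented manifold of dimension $n$. A smooth valuation on $M$ is a functional on compact submanifolds with corners $Q\subset M$ of the form $\varphi(Q)=\int_{N(Q)}\omega+\int_Q\eta$. Here $N(Q)$ is the normal cycle, $\omega$ is an $(n-1)$-form on the cosphere bundle, and $\eta$ is an $n$-form on $M$. The smooth valuations form a Fr\'echet space $\calV=\calV(M)$. Diffeomorphisms act continuously on it, and each evaluation $\varphi\mapsto\varphi(Q)$ is continuous. Let $\Val_k^\infty(TM)$ be the bundle with fibers $\Val_k^\infty(T_xM)$.

\begin{Theorem}[Alesker, Alesker--Fu \cite{AI,AII,AFIII,AIV}]\label{thm_manifolds}
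The space $\calV$ carries the following structures, all equivariant under diffeomorphisms.
\begin{enumerate}[i)]
\item A product and a filtration $\calV=\calV_0\supset\dots\supset\calV_{n+1}=0$ by closed subspaces, with $\calV_k\cdot\calV_l\subset\calV_{k+l}$.
\item Surjective linear maps $\Lambda_k\colon\calV_k\to\Gamma(\Val_k^\infty(TM))$ onto the spaces of smooth sections, with $\ker\Lambda_k=\calV_{k+1}$ and $\Lambda_{k+l}(\varphi\cdot\psi)=\Lambda_k\varphi\cdot\Lambda_l\psi$. For a convex body $K\subset T_xM$ with smooth boundary,
\begin{equation}\label{eq_Lambda}
\Lambda_k\varphi|_x(K)=\lim_{r\to0^+}r^{-k}\varphi(h(rK)),
\end{equation}
where $h\colon T_xM\to M$ is any local diffeomorphism with $h(0)=x$ and $dh_0=\mathrm{id}$.
\item An involutive algebra automorphism $\sigma$, the Euler--Verdier involution, which preserves the filtration and satisfies
\[
\Lambda_k(\sigma\varphi)|_x(K)=(-1)^k\Lambda_k\varphi|_x(-K).
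\]
\end{enumerate}
\end{Theorem}

On $\Val^\infty(V)\subset\calV(V)$ the filtration is given by the subspaces $\bigoplus_{j\ge k}\Val_j^\infty$, and $\sigma$ multiplies even valuations of degree $k$ by $(-1)^k$.

\section{Filtrations and the lifting of relations}

\subsection{The associated graded algebra}
Let $G$ be a compact connected Lie group of isometries of $M$, transitive on the sphere bundle. Fix $o\in M$ with stabilizer $H$ and put $\Val^H=\Val(T_oM)^H$. We begin by passing to invariants in Theorem~\ref{thm_manifolds}. This step is standard.

\begin{Lemma}\label{lemma_graded}
The maps $\rho_k\colon\calV_k^G\to\Val_k^H$, $\varphi\mapsto\Lambda_k\varphi|_o$, induce an isomorphism of graded algebras $\bigoplus_k\calV_k^G/\calV_{k+1}^G\cong\Val^H$. If all elements of $\Val^H$ are even, then $\rho_k\circ\sigma=(-1)^k\rho_k$.
\end{Lemma}

\begin{proof}
An invariant section of $\Val_k^\infty(TM)$ is determined by its value at $o$, and this value is fixed by $H$. So $\rho_k$ takes values in $\Val_k^H$ and has kernel $\calV_{k+1}^G$.

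Let $\mu\in\Val_k^H$, and transport it by $G$ to an invariant section. This section is smooth, because $\mu$ is a smooth valuation and the section is constant in the trivializations given by local sections of $G\to M$. Write it as $\Lambda_k\varphi$ with $\varphi\in\calV_k$, and put $\bar\varphi=\int_Gg^*\varphi\,dg\in\calV_k^G$, where $dg$ is the Haar probability measure. By \eqref{eq_Lambda} and the Banach--Steinhaus theorem, each functional $\psi\mapsto\Lambda_k\psi|_o(K)$ is continuous on $\calV_k$, so it commutes with the integral. Since $\Lambda_k(g^*\varphi)|_o=\mu$ for all $g$, we get $\rho_k\bar\varphi=\mu$. Thus $\rho_k$ is onto.

The statements about products and about $\sigma$ are Theorem~\ref{thm_manifolds} ii) and iii), evaluated at $o$.
\end{proof}

\subsection{Lifting relations}
The rest of the argument is algebraic. A \emph{presentation} of a graded algebra $B$ is a graded isomorphism $B\cong\C[x_1,\dots,x_m]/I$, where $x_i$ has degree $d_i\ge1$ and $I=\bigoplus_kI_k$ is a homogeneous ideal. We call the non-zero elements of $I_k$ \emph{relations of degree $k$}, and we write $[p]\in B$ for the class of a polynomial $p$. We set $B_k=0$ for $k<0$ and for $k>n$.

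Let $A=A_0\supset\dots\supset A_{n+1}=0$ be a filtered algebra with associated graded algebra $B$ and projections $\rho_k\colon A_k\to B_k=A_k/A_{k+1}$. Let $\sigma$ be an involutive automorphism of $A$ that preserves the filtration and satisfies $\rho_k\circ\sigma=(-1)^k\rho_k$. Put
\[
E_k=\{a\in A_k\colon\sigma a=(-1)^ka\}.
\]
Then $E_k\cdot E_l\subset E_{k+l}$, and $E_k=0$ for $k>n$.

\begin{Proposition}\label{prop_lifting}
Suppose that $n\ge3$, and that $B$ satisfies Poincar\'e duality and has a presentation with no relations of degree less than $n-2$. Then there is an algebra isomorphism $F\colon B\to A$ such that $F(B_k)\subset E_k$ and $\rho_k\circ F=\mathrm{id}$ on $B_k$ for all $k$.
\end{Proposition}

\begin{proof}
The sequence
\begin{equation}\label{eq_exact}
0\longrightarrow E_{k+2}\longrightarrow E_k\overset{\rho_k}{\longrightarrow}B_k\longrightarrow0
\end{equation}
is exact. Indeed, any $a\in A_k$ has the same image in $B_k$ as $\frac12(a+(-1)^k\sigma a)\in E_k$. If $a\in E_k\cap A_{k+1}$, then $(-1)^k\rho_{k+1}a=\rho_{k+1}\sigma a=(-1)^{k+1}\rho_{k+1}a$, so $a\in A_{k+2}$ and hence $a\in E_{k+2}$. In particular, $\rho_n\colon E_n\to B_n$ is bijective.

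Call $a=(a_1,\dots,a_m)$ a \emph{lift} if $a_i\in E_{d_i}$ and $\rho_{d_i}a_i=[x_i]$ for all $i$. Lifts exist by \eqref{eq_exact}. For a lift $a$ and a homogeneous polynomial $p$ of degree $k$ we have
\begin{equation}\label{eq_symbol}
p(a)\in E_k\qquad\text{and}\qquad\rho_k\,p(a)=[p].
\end{equation}
By \eqref{eq_exact}, it follows that $p(a)\in E_{k+2}$ for $p\in I_k$. Hence every lift satisfies all relations of degree greater than $n-2$. There are none of smaller degree, so only $I_{n-2}$ has to be considered.

Fix a lift $a$. Given $b_i\in B_{d_i+2}$, choose $c_i\in E_{d_i+2}$ with $\rho_{d_i+2}\,c_i=b_i$. Then $a+c$ is again a lift. For $p\in I_{n-2}$, the terms of order at least two in $c$ in the Taylor expansion of $p(a+c)$ lie in $E_{n+2}=0$. Therefore
\begin{equation}\label{eq_taylor}
\rho_n\,p(a+c)=\rho_n\,p(a)+\sum_{i=1}^mb_i\,[\partial_ip].
\end{equation}
We claim that the $b_i$ can be chosen to make the right-hand side vanish for all $p\in I_{n-2}$. Consider the linear map
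\[
D\colon I_{n-2}\longrightarrow\bigoplus_{i=1}^mB_{n-2-d_i},\qquad Dp=([\partial_1p],\dots,[\partial_mp]).
\]
If $Dp=0$, then each $\partial_ip$ lies in $I$ and has degree less than $n-2$, so it is the zero polynomial. As $p$ is homogeneous of positive degree, $p=0$. Thus $D$ is injective, and there is a linear map $\ell\colon\bigoplus_iB_{n-2-d_i}\to B_n$ with $\ell(Dp)=-\rho_n\,p(a)$ for all $p\in I_{n-2}$. By Poincar\'e duality, $\ell(y_1,\dots,y_m)=\sum_ib_iy_i$ for certain $b_i\in B_{d_i+2}$. This proves the claim.

With this choice, $p(a+c)=0$ for all $p\in I$. So $F([p])=p(a+c)$ defines an algebra homomorphism $F\colon B\to A$. By \eqref{eq_symbol}, $F(B_k)\subset E_k$ and $\rho_k\circ F=\mathrm{id}$ on $B_k$. Descending induction on $k$ now shows that $F$ maps $\bigoplus_{j\ge k}B_j$ bijectively onto $A_k$.
\end{proof}

\begin{Corollary}\label{cor_criterion}
Let $M$, $G$, $H$ be as in Lemma~\ref{lemma_graded}, with $n=\dim M\ge3$. Suppose that $\Val^H$ consists of even valuations and has a presentation with no relations of degree less than $n-2$. Then there is an algebra isomorphism $\Val^H\to\calV(M)^G$ which identifies the filtrations and commutes with $\sigma$.
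\end{Corollary}

\begin{proof}
By Lemma~\ref{lemma_graded} and Theorem~\ref{thm_pd}, Proposition~\ref{prop_lifting} applies to $A=\calV(M)^G$ and $B=\Val^H$. The map $F$ commutes with $\sigma$, since $\sigma$ acts by $(-1)^k$ on both $B_k$ and $E_k$.
\end{proof}

\section{Invariant valuations on $S^6$ and $S^7$}

By Section~\ref{sec_spheres} and Theorem~\ref{thm_flat}, the only hypothesis of Corollary~\ref{cor_criterion} left to check is the one on the degrees of the relations.

\subsection{$S^6$ under $\G$}

\begin{proof}[Proof of the first part of Theorem~\ref{thm_main}]
Here $n-2=4$. Let $t,s$ be the generators of $\Val^{\U(3)}$ from Theorem~\ref{thm_flat} i), and let $v,w$ span a complement of $\Val_3^{\U(3)}$ in $\Val_3^{\SU(3)}$. By Theorem~\ref{thm_flat} ii), the elements $t,s,v,w$ generate $\Val^{\SU(3)}$. The monomials of degree less than $4$ are
\[
1,\qquad t,\qquad t^2,\ s,\qquad t^3,\ ts,\ v,\ w.
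\]
They are linearly independent, by the choice of $v,w$ and because $f_4,f_5$ have degree at least $4$. Hence Corollary~\ref{cor_criterion} applies.
\end{proof}

\subsection{$S^7$ under $\Spin(7)$}

\begin{proof}[Proof of the second part of Theorem~\ref{thm_main}]
Here $n-2=5$. The ideal in Theorem~\ref{thm_flat} iii) is generated in degrees $8$, $5$, and $6$. Hence Corollary~\ref{cor_criterion} applies.
\end{proof}

\subsection{Remarks}
The following remarks are not needed for the proof.

\begin{Remark}\label{rem_SW}
Equation \eqref{eq_taylor} accounts for the substitution $t\mapsto t_\lambda-\frac{3\lambda}8t_\lambda^3$ used in \cite{SW} on the $6$-sphere of curvature $\lambda$. In the notation of that paper, the relation $p=t^4-6t^2u+u^2$ fails by $p(t_\lambda,u_\lambda)=72\lambda\pi^{-3}\vol$, while $t^3\partial_tp=192\pi^{-3}\vol$. The quotient is $3\lambda/8$. The Rumin differential enters there in finding the constant $72$, whose value is irrelevant to the existence of an isomorphism.
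\end{Remark}

\begin{Remark}
The absence of relations of low degree can also be seen without knowing the products in the flat algebras. Choose a minimal set of homogeneous generators containing $t$, the first intrinsic volume. Since $\dim\Val_1^H=1$ in both cases and $\dim\Val_2^{\G}=1$, the other generators have degree at least $2$ for $\SU(3)$ and at least $3$ for $\G$. A relation of degree $k\le n-3$ has no linear term, by minimality, and is therefore divisible by $t$. As $k-1<n/2$, the hard Lefschetz theorem for even valuations \cite{AHL} shows that multiplication by $t$ is injective in degree $k-1$. Dividing by $t$ thus gives a relation of smaller degree, and by induction no such relation exists.
\end{Remark}

\begin{Remark}
By \cite{Fu}, the relations of $\Val^{\U(m)}$ begin in degree $m+1$. So Corollary~\ref{cor_criterion} also recovers the isomorphisms of \cite{BFS} for $\C P^2$ and $\C P^3$, but it does not apply to $\C P^m$ with $m\ge4$.
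\end{Remark}

\end{document}
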